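\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\DeclareMathOperator{\tr}{tr}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Pm}{\mathcal P^-}
\newcommand{\Pp}{\mathcal P^+}
\newcommand{\G}{\mathcal G}
\newcommand{\dsol}{\delta_{\mathrm{sol}}}
\newcommand{\dsup}{\delta_{\mathrm{sup}}}
\newcommand{\emin}{e_{\min}}
\newcommand{\emax}{e_{\max}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[The optimal exponent in $W^{2,\delta}$ type estimates]{The optimal exponent in $W^{2,\delta}$ type estimates for degenerate fully nonlinear elliptic equations with $L^n$ data}
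\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Byun, Kim and Oh proved that $|Du|^\gamma Du\in W^{1,\delta}$, for an unspecified $\delta>0$, whenever $u$ satisfies the degenerate Pucci inequalities with $L^n$ data. We show that the optimal exponent is $2$ in the plane. For $n\ge3$ it is asymptotic to $4n(n-1)^nK^{1-n}/(2+\gamma)$ as the ellipticity ratio $K$ tends to infinity, uniformly in $\gamma\geq0$. For supersolutions the optimal exponent is asymptotic to $n(n-1)^nK^{1-n}/(1+\gamma)$, and we find its exact value, with an endpoint estimate, in the plane and in a range of ellipticity ratios in higher dimensions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

This paper is concerned with the best exponent in interior $W^{2,\delta}$ type estimates for viscosity solutions $u\in C(\overline B_1)$ of
\begin{equation}\label{sol}
|Du|^\gamma\Pm_{\lambda,\Lambda}(D^2u)\le f(x)\le|Du|^\gamma\Pp_{\lambda,\Lambda}(D^2u)\quad\text{in }B_1\subset\R^n,
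\end{equation}
and for supersolutions, which satisfy only
\begin{equation}\label{sup}
|Du|^\gamma\Pm_{\lambda,\Lambda}(D^2u)\le f(x)\quad\text{in }B_1.
\end{equation}
Here $n\ge2$, $\gamma\ge0$, $f\in C\cap L^n(B_1)$, and $\mathcal P^\pm_{\lambda,\Lambda}$ are the Pucci operators. We write $K=\Lambda/\lambda$. The model cases are $|Du|^\gamma F(D^2u)=f$, with $F$ uniformly elliptic, and $\Delta_pu=f$, with $p=\gamma+2$. Gradient estimates for the former can be found in \cite{IS,ART,KL}, and second order estimates for the latter in \cite{CM}.

For $\gamma=0$, the $W^{2,\delta}$ estimate goes back to Lin \cite{Lin}; see \cite{CC} for viscosity solutions and \cite{LL} for singular equations. The degenerate case is due to Byun, Kim and Oh \cite[Theorem 1.1]{BKO}. By sliding $C^{1,\alpha}$ cones, they showed that solutions of \eqref{sol} satisfy
\begin{equation}\label{est}
\norm{|Du|^\gamma Du}_{W^{1,\delta}(B_{1/2})}\le C\left(\norm{u}_{L^\infty(B_1)}^{1+\gamma}+\norm{f}_{L^n(B_1)}\right)
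\end{equation}
for some small $\delta=\delta(n,\lambda,\Lambda,\gamma)>0$.

The size of the exponent has been studied for supersolutions with $\gamma=0$ and $f=0$. Armstrong, Silvestre and Smart \cite{ASS} gave an upper bound, and lower bounds polynomial in $1/K$ were proved in \cite{Le,Mooney,NT1}. Recently Nascimento and Teixeira \cite{NT2} found the exact value $n/(1+(n-1)K)$ for $n=2$, and for $n=3$ with $K\le4$, together with a lower bound in every dimension. For solutions, Le, Sun and Tran \cite{LST} showed that the gradient need not be integrable when $n\ge3$, and asked for the best exponents in the $W^{1,\delta}$ and $W^{2,\delta}$ estimates. We are not aware of any result on the optimal exponent in \eqref{est} for \eqref{sol} or \eqref{sup} when $\gamma>0$.

In view of \cite{LST}, the derivatives in \eqref{est} cannot in general be distributional. We understand them as approximate derivatives, whose existence almost everywhere is part of the assertion, and set $\norm{V}_{W^{1,\delta}}=\norm{V}_{L^\delta}+\norm{DV}_{L^\delta}$. Let $\dsol$ be the supremum of those $\delta$ for which \eqref{est} holds, with $C=C(n,\lambda,\Lambda,\gamma,\delta)$, for all solutions of \eqref{sol}. Define $\dsup\le\dsol$ in the same way with \eqref{sup}, and put
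\[
\varepsilon_K:=\frac{n(n-1)^n}{K^{n-1}},\qquad \delta_0:=\frac{n}{1+(n-1)(1+\gamma)K}.
\]
Our main results are as follows.

\begin{thm}\label{main}
Let $\gamma\ge0$.
\begin{enumerate}
\item[(i)] If $n=2$, then $\dsol=2$ for every $K$, and \eqref{est} holds with $\delta=2$ in the usual Sobolev sense.
\item[(ii)] If $n\ge3$, then, as $K\to\infty$ and uniformly in $\gamma$,
\[
\dsol=(1+o(1))\,\frac{4\varepsilon_K}{2+\gamma}.
\]
\end{enumerate}
\end{thm}

\begin{thm}\label{main2}
Let $n\ge2$ and $\gamma\ge0$.
\begin{enumerate}
\item[(i)] For every $K$ we have $c(n)\varepsilon_K/(1+\gamma)\le\dsup\le\delta_0$. As $K\to\infty$, uniformly in $\gamma$,
\[
\dsup=(1+o(1))\,\frac{\varepsilon_K}{1+\gamma}.
\]
\item[(ii)] Let $(1+\gamma)K>1$, and assume one of the following:
\begin{enumerate}
\item[(a)] $n=2$;
\item[(b)] $n=3$ and $(1+\gamma)\sqrt K(3-\sqrt K)\ge2$;
\item[(c)] $\gamma>0$ and $K\le K_0$, for a certain $K_0=K_0(n,\gamma)>1$.
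\end{enumerate}
Then $\dsup=\delta_0$. At $\delta=\delta_0$ the estimate \eqref{est} fails for supersolutions, but it holds with $L^{\delta_0}$ replaced by weak $L^{\delta_0}$.
\end{enumerate}
\end{thm}

Condition (b) covers $K\le4$ for every $\gamma$, and any $K<9$ for large $\gamma$. Theorems \ref{thmsup} and \ref{thmsol} below give explicit admissible exponents for fixed $K$. For fixed $K$ and $n\geq3$ we do not determine the exact value of $\dsol$, nor that of $\dsup$ outside (ii).

To prove the estimate for supersolutions, we slide the cones of \cite{BKO}, apply the area formula, and integrate over all openings. This global use of contact sets comes from Mooney \cite{Mooney}. The integration in the opening and the resulting kernel are due to \cite{NT2}, and for $\gamma=0$, $f=0$ our lower bounds on $\dsup$ are theirs. For solutions, cones alone would give the denominator $1+\gamma$ instead of $1+\gamma/2$. We therefore slide functions which are cones only at very small slopes and paraboloids elsewhere, and choose the transition slope by averaging.

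The counterexamples use laminates, in the tradition of \cite{CFM,AFS}; see \cite{CTW} for laminates adapted to Pucci operators. The weight $|Du|^\gamma$ forces us to keep track of length scales. As in \cite{LST}, one step of our construction for solutions multiplies the Hessian by $s$ and lengths by about $s^{-1/2}$. To do this at the optimal cost in measure, we use two interlocking periodic sets, whose geometry is related to Banchoff's spherical two-piece property \cite{Ban}. The same construction answers the question of \cite{LST} on gradients asymptotically, in the Pucci class.

\begin{cor}\label{grad}
Let $n\ge3$. The supremum of the exponents $q$ such that $\norm{Du}_{L^q(B_{1/2})}\le C\norm u_{L^\infty(B_1)}$ for all solutions of $\Pm_{\lambda,\Lambda}(D^2u)\le0\le\Pp_{\lambda,\Lambda}(D^2u)$ is $(4+o(1))\varepsilon_K$ as $K\to\infty$.
\end{cor}

Section \ref{sec2} contains notation and algebraic lemmas. The estimates for supersolutions, for solutions, and in the plane are proved in Sections \ref{sec3}, \ref{sec4} and \ref{sec5}. In Section \ref{sec6} we reduce the counterexamples to a key lemma, which is proved in Section \ref{sec7}. Section \ref{sec8} completes the proofs.

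\section{Preliminaries}\label{sec2}

We take $\lambda=1$ and $\Lambda=K$, and drop the subscripts. For a symmetric matrix $A$ we denote by $|A|$ its operator norm and by $e_i(A)$ its eigenvalues, the extreme ones being $\emin(A)$ and $\emax(A)$. We call $A$ indefinite if $\emin(A)<0<\emax(A)$. With $\psi(t)=t^+-Kt^-$,
\[
\Pm(A)=\sum_i\psi(e_i(A))=\min_{I\le b\le KI}\tr(bA),\qquad\Pp(A)=-\Pm(-A).
\]
Viscosity inequalities are understood as in \cite{CC,BKO}. A $C^{1,1}$ function satisfying them almost everywhere satisfies them in the viscosity sense. By homogeneity, in proving \eqref{est} we always assume
\[
\norm u_{L^\infty(B_1)}\le1,\qquad\norm f_{L^n(B_1)}\le1.
\]

Let $V(p)=a(|p|)p$, where either
\begin{equation}\label{weights}
a(r)=r^\gamma\quad\text{(the pure case)},\qquad\text{or}\qquad a(r)=\min\{1,r/\eta\}^\gamma,\ \ 0<\eta\le1\quad\text{(the truncated case)}.
\end{equation}
Let $H$ be the radial convex $C^1$ function with $H(0)=0$ and $DH=V^{-1}$.

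\begin{defn}
A cone of opening $t>0$ and vertex $y\in\R^n$ is a function $c-t^{-1}H(t(\cdot-y))$. Given a ball $\Omega$ and $v\in C(\overline\Omega)$, let $T_t$ be the set of $x\in\Omega$ at which a cone of opening $t$ touches $v$ from below in $\overline\Omega$. We put $\Theta(x)=\inf\{t:x\in T_t\}$.
\end{defn}

In the pure case these are the cones of \cite{BKO}, with the opening parametrized differently. The cone with value $v(x)$ and slope $p$ at $x$ has vertex $x+V(p)/t$ and equals
\[
v(x)-t^{-1}\big[H(t(\cdot-x)-V(p))-H(-V(p))\big].
\]
By convexity this is nonincreasing in $t$, so the sets $T_t$ increase with $t$.

For $0<\delta<1$ and $s\in[-1,\infty)^n$, define
\begin{gather*}
\Pi_s(\tau)=\prod_{i=1}^n(1+\tau s_i),\qquad I_\delta(s)=\delta\int_0^1\frac{\Pi_s(\tau)-1}{\tau^{1+\delta}}\,d\tau,\\
\ell_\gamma(s)=\frac{\psi(s_1)}{1+\gamma}+\sum_{i=2}^n\psi(s_i),\qquad M_\gamma(\delta)=\max\{I_\delta(s):s\in[-1,\infty)^n,\ \ell_\gamma(s)\le0\}\ge0.
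\end{gather*}
The function $I_\delta$ is a symmetric polynomial, increasing in each variable on this domain.

\begin{lem}\label{kernel}
\begin{enumerate}
\item[(a)] For $0<b\le1$,
\[
\delta\int_b^1\frac{\Pi_s(\tau)-1}{\tau^{1+\delta}}\,d\tau\le I_\delta(s)^+\qquad\text{and}\qquad I_\delta(bs)\le b^\delta I_\delta(s)+1-b^\delta.
\]
\item[(b)] If $g\ge0$ and $\ell_\gamma(s)\le g$, then $|s|\le C(1+g)$ and $I_\delta(s)\le M_\gamma(\delta)+C(g+g^n)$, where $C=C(n,K,\gamma,\delta)$.
\item[(c)] If $\delta\le1/2$, then $M_\gamma(\delta)\le\big(1+C(n)(\delta+K^{-1})\big)(1+\gamma)\delta/\varepsilon_K$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Since $\Pi_s$ is log-concave and $\Pi_s(0)=1$, the integrand is nonnegative up to some point and nonpositive afterwards. This gives the first inequality. The second follows from a change of variables and $\Pi_s\ge0$.

(b) Lowering the positive entries by a total of at most $(1+\gamma)g$ brings $s$ into the compact set $\{\ell_\gamma\le0\}$.

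(c) Let $\ell_\gamma(s)\le0$. Then $s_1\le(1+\gamma)nK$, and $s_i\le nK$ for $i\ge2$. If at most $n-2$ entries are positive, then $\Pi_s(\tau)-1\le C(1+\gamma)K^{n-2}\tau$. Otherwise exactly one entry is negative, say equal to $-b$, and the arithmetic-geometric mean inequality gives
\[
\Pi_s(\tau)-1\le(1+\gamma)\Big[\Big(\frac{Kb\tau}{n-1}\Big)^{n-1}(1-b\tau)+CK^{n-2}\tau\Big].
\]
It remains to note that $\int_0^1(b\tau)^{n-1}(1-b\tau)\tau^{-1-\delta}d\tau\le[(n-1-\delta)(n-\delta)]^{-1}$.
\end{proof}

\begin{lem}\label{radial}
Under the assumptions of Theorem \ref{main2}(ii), we have $\delta_0<1$ and $M_\gamma(\delta_0)\le1$.
\end{lem}

\begin{proof}
Write $\delta=\delta_0$, which is less than $1$ since $(1+\gamma)K>1$. Let $\ell_\gamma(s)\le0$, $s\neq0$. Arranging $s$ in decreasing order does not increase $\ell_\gamma(s)$, and by Lemma \ref{kernel}(a) we may assume $s_n=-1$. With $q(\tau)=\prod_{i\ge2}(1+\tau s_i)$, integration by parts gives
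\begin{equation}\label{parts}
I_\delta(s)=1+\int_0^1(\delta s_1q+q')\tau^{-\delta}\,d\tau.
\end{equation}
For $s^*=((n-1)(1+\gamma)K,-1,\dots,-1)$ we have $\delta s_1^*=n-\delta$ and $q=(1-\tau)^{n-1}$, so $I_\delta(s^*)=1$. If $s_2\le0$, let $-b$ be the mean of $s_2,\dots,s_n$. Then $s_1\le bs_1^*$, and the arithmetic-geometric mean inequality gives $I_\delta(s)\le I_\delta(bs^*)\le1$. This settles case (a).

Now let $n\geq3$ and $s_2\ge0$. If $K=1$ and $\gamma>0$, then $\psi$ is linear and the same argument applies. It gives $I_\delta(s)<1$, because $s_2\ne s_n$. By compactness this persists for $K$ near $1$, which is case (c).

In case (b) it suffices to take $s=((1+\gamma)(K-b),b,-1)$ with $0\le b\le K$. Since $(1+\gamma)\delta=(3-\delta)/(2K)$, formula \eqref{parts} shows that $I_\delta(s)\le1$ if and only if
\[
(K-b)\big(3-\delta+b(1-\delta)\big)\le2K(2-\delta-b\delta),
\]
that is, $(1-\delta)(K+b^2)\ge b(K(1+\delta)-3+\delta)$. As $K+b^2\ge2b\sqrt K$, this holds when $\delta(1+\sqrt K)\le3-\sqrt K$. The last condition is equivalent to (b).
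\end{proof}

\section{Tangent cones and the estimate for supersolutions}\label{sec3}

We apply the area formula to the supersolution itself, without regularizing it. This will allow us in Section \ref{sec4} to compare contacts from below and from above at the same point.

\begin{lem}\label{area}
Let $v\in C(\overline\Omega)$ satisfy $|Dv|^\gamma\Pm(D^2v)\le|f|$ in a ball $\Omega$, with $f\in C(\Omega)$. Then $Dv$ and $D^2v$ exist a.e. in $T_t$. In the truncated case assume further that $|\{|Dv|=\eta\}\cap T_t|=0$. Then $S=D(V(Dv))$ has the following properties.
\begin{enumerate}
\item[(a)] At a.e. point of $T_t$ the eigenvalues $s_1\ge\dots\ge s_n$ of $S$ are real and at least $-t$. If $Dv=0$, then $S=0$. If $Dv\ne0$, then $v$ has an approximate second order Taylor expansion and
\[
\ell_\gamma(s)\le g:=a(|Dv|)|Dv|^{-\gamma}|f|.
\]
In the truncated case, on $\{|Dv|>\eta\}$ we have $S=D^2v$, and $\ell_\gamma$ is to be replaced by $\ell_0$.
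\item[(b)] Let $E\subset T_t$ be measurable. If each point of a ball $Y$ is the vertex of a cone of opening $t$ touching $v$ from below at a point of $E$, then $|Y|\le\int_E\det(I+S/t)\,dx$.
\end{enumerate}
\end{lem}

\begin{proof}
\textbf{Step 1.} For $\epsilon>0$, consider the compact set $\mathcal R_\epsilon$ of pairs $(x,p)$ such that $\operatorname{dist}(x,\partial\Omega)\ge\epsilon$, $\epsilon\le|p|\le1/\epsilon$, and a cone of opening $t$ touches $v$ from below at $x$ with slope $p$. Since $DH$ is locally Lipschitz away from $0$, there is $b>0$ such that
\begin{equation}\label{parab}
v(z)\ge v(x)+p\cdot(z-x)-b|z-x|^2\qquad\text{for }z\in\Omega,\ (x,p)\in\mathcal R_\epsilon.
\end{equation}
We claim that $\mathcal R_\epsilon$ is the graph of a Lipschitz map $p$ on a compact set $E_\epsilon$. Otherwise there are pairs $(x,p),(\bar x,\bar p)\in\mathcal R_\epsilon$ with $|x-\bar x|\le d$ and $|p-\bar p|=Ld$, where $d>0$ is arbitrarily small and $L$ is arbitrarily large. Let $\bar p-p$ point in the first coordinate direction, and put $w(z)=d^{-2}(v(x+dz)-v(x)-dp\cdot z)$. By \eqref{parab},
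\[
w(0)=0,\qquad w(z)\ge\max\{-b|z|^2,\ L(z_1-1)-3b-2b|z|^2\}.
\]
Let $\phi=N(z_1+1)^2-3b|z'|^2$ on the cylinder $\{-1\le z_1\le2,\ |z'|\le\rho\}$, where $N>b$, $2b\rho^2=9N+4b$ and $L\ge9N+11b$. Then $w-\phi\ge-b$ on the boundary and $(w-\phi)(0)=-N$, so $w-\phi$ has an interior minimum. For small $d$ the corresponding test function for $v$ has slope at least $\epsilon/2$. Hence $2N-6(n-1)Kb$ is bounded in terms of $\epsilon$ and a local bound for $f$. This is false if $N$ was chosen large.

\textbf{Step 2.} The supremum of the paraboloids in \eqref{parab} is semiconvex, lies below $v$, and equals $v$ on $E_\epsilon$. By Alexandrov's theorem, at a.e. $x\in E_\epsilon$ the function $v$ has an approximate second order expansion, with $Dv=p$ and $D^2v=Dp$, which belongs to its subjet. So $|Dv|^\gamma\Pm(D^2v)\le|f|$ there. Comparison with the cone gives $D^2v\ge-t\,DV(p)^{-1}$. The matrix $S=DV(p)D^2v$ is therefore similar to
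\[
\tilde S=DV(p)^{1/2}D^2v\,DV(p)^{1/2}\ge-tI.
\]
Except in the truncated case with $|p|>\eta$, where $DV(p)=I$, we have $DV(p)=a(|p|)B$ with $B=I+\gamma\xi\otimes\xi$ and $\xi=p/|p|$. Hence $\tr(b'\tilde S)\le g$ for a matrix $b'$ with $B^{-1}\le b'\le KB^{-1}$. In an eigenbasis of $\tilde S$ this gives
\[
g\ge\sum_i\Big(1-\frac{\gamma}{1+\gamma}\xi_i^2\Big)\psi(s_i)\ge\ell_\gamma(s).
\]

Let $E_0$ be the set where a cone of opening $t$ touches with slope $0$. For $x,\bar x\in E_0$ we have $|v(x)-v(\bar x)|\le t^{-1}H(t(x-\bar x))=o(|x-\bar x|)$. So $Dv$, and hence $D^2v$ and $S$, vanish a.e. in $E_0$. This proves (a). The vertex map is the identity on $E_0$, and it is the Lipschitz map $x+V(p(x))/t$ on $E_\epsilon$. Since $|E_0\cap E_\epsilon|=0$, the area formula gives (b) as $\epsilon\to0$.
\end{proof}

\begin{lem}\label{mellin}
In the setting of Lemma \ref{area}, let $B_1\subset\Omega$ and $0<\delta<\beta\le1$, and suppose that
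\begin{equation}\label{vertices}
|B_1|\le\int_{T_t\cap B_1}\det(I+S/t)\,dx+C_0t^{-\beta}\qquad\text{for all }t\ge1.
\end{equation}
For $R>1$ put $\theta=\min\{\max\{\Theta,1\},R\}$. Then
\[
\int_{B_1}\theta^\delta\,dx\le C(n,C_0,\beta,\delta)+\int_{B_1\cap\{\Theta<R\}}\theta^\delta I_\delta(s/\theta)^+\,dx.
\]
\end{lem}

\begin{proof}
Subtract $|T_t\cap B_1|$ from both sides of \eqref{vertices}, multiply by $\delta t^{\delta-1}$, and integrate over $(1,R)$. We obtain
\[
\int_{B_1}(\theta^\delta-1)\,dx\le C+\int_{B_1\cap\{\Theta<R\}}\delta\int_\theta^R\big(\det(I+S/t)-1\big)t^{\delta-1}\,dt\,dx.
\]
Since $s_n\ge-\theta$ a.e. in $\{\Theta<R\}$, we may substitute $\tau=\theta/t$ and use Lemma \ref{kernel}(a).
\end{proof}

\begin{thm}\label{thmsup}
Let $0<\delta<1$ and $M_\gamma(\delta)\le1$. Then every $u$ satisfying \eqref{sup} obeys \eqref{est} with weak $L^\delta$ in place of $L^\delta$. In particular, $\dsup\ge\delta$.
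\end{thm}

\begin{proof}
We use pure cones, and localize as in \cite{Mooney,NT2}. Fix a cone $P$ with vertex $0$ and opening $t_1=t_1(\gamma)$ such that $P>1$ in $B_{1/2}$ and $P<-1$ outside $B_{3/4}$. Lemma \ref{area} applies to $v=\min\{u,P\}$ in $\Omega=B_1$.

Suppose that $v+t^{-1}H(t(\cdot-y))$ attains its minimum at $x\in\partial B_1$. Then $V^{-1}(t(x-y))-V^{-1}(t_1x)$ is a nonpositive multiple of $x$, which forces $|y|\ge1-t_1/t$. Thus every vertex with $|y|<1-t_1/t$ has an interior contact point, and \eqref{vertices} holds with $\beta=1$. By Lemma \ref{kernel}(b),
\[
\theta^\delta I_\delta(s/\theta)^+\le\theta^\delta+C(|f|+|f|^n)\qquad\text{a.e. in }\{\Theta<R\}.
\]
Lemma \ref{mellin} now gives $R^\delta|\{\Theta\ge R\}|\le C$ for every $R>1$.

Let a cone of opening $t$ and vertex $y$ touch at $x\in B_{1/2}$ with slope $p$. If $|x-y|\le2$, then $|V(p)|\le2t$. Otherwise the cone rises by at least $c|p|$ within $B_{1/4}(x)$, so $|p|\le C$. Together with Lemma \ref{kernel}(b), this gives $|V(Du)|+|S|\le C(1+\Theta+|f|)$ a.e. in $B_{1/2}$.
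\end{proof}

\section{The estimate for solutions}\label{sec4}

\begin{thm}\label{thmsol}
Let $0<\epsilon\le2^{-n-1}$ and $M_0(\epsilon)<2$. Then \eqref{est} holds for solutions of \eqref{sol} whenever $0<\delta<2\epsilon/(2+\gamma)$.
\end{thm}

In this section $C$ may depend on $n,K,\gamma,\epsilon$, but not on $R$. For a function $v$ on a ball $\Omega$ we set
\[
\omega_v(x,\rho)=\frac1\rho\sup_{z\in B_\rho(x)\cap\Omega}|v(z)-v(x)-Dv(x)\cdot(z-x)|,\qquad\Gamma_v(x,\rho)=\frac{(|Dv(x)|+\omega_v(x,\rho))^\gamma\omega_v(x,\rho)}{\rho}.
\]

\begin{lem}\label{local}
For each $R>1$ there is $\epsilon_0>0$ with the following property. Let $v\in C(\overline B_2)$ satisfy \eqref{sol} in $B_2$. Assume that, for some $p\in\R^n$,
\[
|v(z)-p\cdot z|\le1\quad\text{in }B_2,\qquad\norm f_{L^n(B_2)}\le\epsilon_0(1+|p|)^\gamma.
\]
Then, for all $x\in B_1$ outside a set of measure $CR^{-\epsilon}$,
\[
|Dv(x)-p|\le CR^{1/2},\qquad\sup_{0<\rho\le1}\Gamma_v(x,\rho)\le CR^{1+\gamma/2}(1+|p|)^\gamma.
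\]
\end{lem}

\begin{proof}
By Theorem \ref{thmsup}, $Dv$ and $D^2v$ exist a.e. We use truncated cones in $\Omega=B_2$, with $\eta$ to be chosen so that $|\{|Dv|=\eta\}|=0$. The subscripts $-$ and $+$ refer to $v$ and $-v$ respectively.

\textbf{Step 1.} We have $0\le H(z)-|z|^2/2\le1$ and $|V(q)-q|\le1$. Hence, for $t\ge1$ and $y\in B_1$, the cone with vertex $y+p/t$ touches $v$ within distance $3t^{-1/2}$ of $y$. So \eqref{vertices} holds with $\beta=1/2$ and $C_0=C_0(n)$, for $v$ and likewise for $-v$. By Lemma \ref{mellin},
\begin{equation}\label{two}
\int_{B_1}(\theta_-^\epsilon+\theta_+^\epsilon)\,dx\le C+\int_{B_1}(J_-+J_+)\,dx,\qquad J_\pm=\theta_\pm^\epsilon I_\epsilon(s_\pm/\theta_\pm)^+1_{\{\Theta_\pm<R\}}.
\end{equation}
Let $E=B_1\cap\{\min(\Theta_-,\Theta_+)<R\}$. Evaluating a touching cone of opening $R$ at distance $R^{-1/2}$ from the contact point gives $|Dv-p|\le CR^{1/2}$ in $E$. Consequently
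\begin{equation}\label{gsmall}
g:=\max\{\eta,|Dv|\}^{-\gamma}|f|\,1_E\le C\eta^{-\gamma}R^{\gamma/2}(1+|p|)^{-\gamma}|f|.
\end{equation}

\textbf{Step 2.} Consider a point where $|Dv|>\eta$, or any point if $\gamma=0$. There $S_-=D^2v=-S_+$. By symmetry assume $\tr D^2v\ge0$. Then $J_+=0$ by the arithmetic-geometric mean inequality. If $\theta_-\le\theta_+$, Lemma \ref{kernel}(b) gives
\[
J_-\le\tfrac12M_0(\epsilon)(\theta_-^\epsilon+\theta_+^\epsilon)+C(g+g^n).
\]
If $\theta_+<\theta_-$, then $\Theta_+<\theta_-$, so $D^2v\le\theta_-I$ and $J_-\le\frac{\epsilon(2^n-1)}{1-\epsilon}\theta_-^\epsilon\le\frac12\theta_-^\epsilon$. In both cases the terms containing $\theta_\pm$ can be absorbed into the left side of \eqref{two}.

\textbf{Step 3.} Let $\gamma>0$, and let $\sigma$ be the spectral radius of $D(|Dv|^\gamma Dv)$, which does not depend on $\eta$. On $E\cap\{|Dv|<\eta\}$ the spectral radius of $S_\pm$ is $\eta^{-\gamma}\sigma$, and it is at most $C(R+g)$. Distinguishing $g\le R$ from $g>R$, we find on this set
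\[
J_-+J_+\le C_R\,\eta^{-\gamma}\sigma\,1_{\{\eta^{-\gamma}\sigma\le CR\}}+Cg^n.
\]
At every point,
\[
\int_0^1\eta^{-\gamma}\sigma\,1_{\{\eta^{-\gamma}\sigma\le CR\}}\,\frac{d\eta}\eta\le\frac{CR}\gamma.
\]
By Fubini's theorem there is $\eta_0>0$, depending on $R$ but not on $v$, such that $C_R\int_{B_1}\eta^{-\gamma}\sigma1_{\{\eta^{-\gamma}\sigma\le CR\}}\le1$ for a set of $\eta\in(\eta_0,1)$ of positive measure. Fix an admissible $\eta$ in this set. By \eqref{gsmall}, we can choose $\epsilon_0$ in terms of $R$ and $\eta_0$ so that $\int(g+g^n)\le1$. Then \eqref{two} gives $\int_{B_1}(\theta_-^\epsilon+\theta_+^\epsilon)\le C$. Hence $\Theta_\pm<R$ in $B_1$ outside a set of measure $CR^{-\epsilon}$.

\textbf{Step 4.} At such a point $x$, the function $v$ lies between a cone and a reflected cone of opening $R$, both of slope $q=Dv(x)$. Their slopes $q'$ in $B_\rho(x)$ satisfy
\[
R\rho\ge|V(q')-V(q)|\ge\tfrac12\big(a(|q|)+a(|q'|)\big)|q'-q|.
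\]
So $\omega=\omega_v(x,\rho)$ satisfies $\min\{1,|q|+\omega\}^\gamma\omega\le CR\rho$. In particular $\omega\le1+CR\rho$. Since also $\omega\le|q-p|+2/\rho$, we get $\omega\le CR^{1/2}$. Therefore $\Gamma_v(x,\rho)\le CR\max\{1,|q|+\omega\}^\gamma\le CR^{1+\gamma/2}(1+|p|)^\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmsol}]
Let $\Gamma(x)=\sup_{\rho>0}\Gamma_u(x,\rho)$. Taking $\rho=1/2$ and $\rho\to0$, we see that $|Du|^{1+\gamma}+|Du|^\gamma|D^2u|\le C(1+\Gamma)$ a.e. in $B_{1/2}$. It suffices to bound $\Gamma$ in $L^\delta(Q_0)$ for each cube $Q_0$ of diameter $1/8$ meeting $B_{1/2}$.

Let $x_0\in Q_0$, $0<r\le1/8$ and $t>0$. Let $l$ be affine with slope $p$, and put $W(\rho)=\rho^{-1}\sup_{B_\rho(x_0)\cap B_1}|u-l|$. Suppose that
\begin{equation}\label{hyp}
(|p|+W(\rho))^\gamma W(\rho)\le t\rho\quad\text{for }\rho\ge r,\qquad\norm f_{L^n(B_{2r}(x_0))}\le\epsilon_0tr.
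\end{equation}
We claim that, with $N=CR^{1+\gamma/2}$,
\begin{equation}\label{density}
|\{\Gamma>Nt\}\cap B_r(x_0)|\le CR^{-\epsilon}r^n.
\end{equation}
Define $w>0$ by $(|p|+w)^\gamma w=2tr$, so that $W(2r)\le w$. Lemma \ref{local} applies to $v(z)=(u(x_0+rz)-l(x_0))/(2rw)$, with slope $p/(2w)$. Outside the exceptional set it gives $|Du(x)-p|\le CR^{1/2}w$, and $\Gamma_u(x,\rho)\le Nt$ for $\rho\le r$. For $\rho\ge r$ we have $\omega_u(x,\rho)\le4W(2\rho)+CR^{1/2}w$, so $\Gamma_u(x,\rho)\le CR^{(1+\gamma)/2}t$. This proves \eqref{density}.

Condition \eqref{hyp} holds with $l=0$ and $r=1/8$ when $t\ge t_0(R)$. It also holds for every $r\le1/8$, with $l$ the tangent plane at $x_0$, if $\Gamma(x_0)\le t$ and $\mathcal M(|f|^n)(x_0)\le c(n)(\epsilon_0t)^n$, where $\mathcal M$ is the maximal operator. The Calder\'on--Zygmund cube lemma \cite[Lemma 4.2]{CC} and the weak type bound for $\mathcal M$ yield
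\[
|\{\Gamma>Nt\}\cap Q_0|\le CR^{-\epsilon}|\{\Gamma>t\}\cap Q_0|+C_Rt^{-n}\qquad\text{for }t\ge t_0,
\]
provided that $R$ is large. Since $\delta(1+\gamma/2)<\epsilon$, we can fix $R$ with $CR^{-\epsilon}N^\delta\le1/2$. Summation over $t=N^kt_0$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}(i)}\label{sec5}

We use the classical Cordes technique \cite{Tal}, which was applied to degenerate equations in \cite{AR}. A penalization makes it available for \eqref{sol}. Let $n=2$, $k=(K-1)/(K+1)$, and $[A]=\emax(A)-\emin(A)$. Then $[\,\cdot\,]$ is a seminorm, and
\begin{equation}\label{plane}
[A]^2=(\tr A)^2-4\det A,\qquad\tr A-k[A]\le2\,\Pm(A)^+.
\end{equation}

\textbf{Step 1.} Fix $0<\epsilon<1$, and put $B=B_{7/8}$ and $g=|f|+\epsilon$. Choose an inf-convolution $\underline u$ and a sup-convolution $\overline u$ which are within $\epsilon$ of $u$ in $\overline B$ and satisfy the respective inequalities with data $g$ and $-g$. By semiconcavity and semiconvexity, there is $M$ such that
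\[
\Pm(D^2\underline u)\le G(x,D\underline u),\qquad\Pp(D^2\overline u)\ge-G(x,D\overline u),\qquad G(x,p):=\min\{M,g(x)|p|^{-\gamma}\}.
\]
The function $G$ is continuous, and Lipschitz in $p$. So these inequalities may also be tested with $W^{2,2}$ functions \cite[Proposition 2.9]{CCKS}.

Let $\vartheta(t)=\max\{-1,\min\{1,t/\epsilon\}\}$, and let $u_0$ be smooth with $|u_0-u|<\epsilon$ in $\overline B$. We solve
\begin{equation}\label{pen}
\Delta v=\vartheta(v-u)\big(k[D^2v]+2G(x,Dv)+1\big),\qquad v-u_0\in W^{2,2}\cap W^{1,2}_0(B).
\end{equation}
The Miranda--Talenti inequality gives $\int_B[D^2z]^2\le\int_B(\Delta z)^2$ for $z\in W^{2,2}\cap W^{1,2}_0(B)$. Thus, if the arguments of $\vartheta$ and $G$ are frozen, the contraction principle gives a unique solution. The resulting map is continuous on $W^{1,2}$ and has bounded range in $W^{2,2}$. Schauder's theorem gives a solution of \eqref{pen}.

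If $\max(v-\underline u)>2\epsilon$, the maximum is interior and $\vartheta(v-u)=1$ near it. By \eqref{plane}, $\Pm(D^2v)\ge G(x,Dv)+1/2$ a.e. near that point, contrary to the inequality for $\underline u$. Arguing in the same way with $\overline u$, we get $|v-u|\le2\epsilon$.

\textbf{Step 2.} By \eqref{plane} and \eqref{pen}, $|D^2v|^2\le-C\det D^2v+C(G+1)^2$. As $G$ is bounded, the usual reverse H\"older argument gives $v\in W^{2,q}_{\mathrm{loc}}$ for some $q>2$. Hence $V=|Dv|^\gamma Dv\in W^{1,2}_{\mathrm{loc}}$. Since $\det DV=(1+\gamma)|Dv|^{2\gamma}\det D^2v$,
\[
|DV|^2\le-C\det DV+C(g^2+|Dv|^{2\gamma}),
\]
with $C$ independent of $\epsilon$. Let $\zeta\in C_c^\infty(B)$ satisfy $0\le\zeta\le1$ and $\zeta=1$ in $B_{1/2}$. Put $j=2+2\gamma$, $X=\int\zeta^{j+2}|DV|^2$ and $Y=\int\zeta^j|V|^2$. Integrating the determinant by parts gives $X\le C(1+Y)$. Moreover,
\[
Y=-\int v\operatorname{div}(\zeta^j|Dv|^{2\gamma}Dv)\le CY^{\gamma/j}X^{1/2}+CY^{1-1/j}\le C(1+Y)^{1-1/j}.
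\]
So $X+Y\le C$. As $\epsilon\to0$, a subsequence of the fields $V$ converges weakly in $W^{1,2}(B_{1/2})$ and strongly in $L^2$. Then $Dv$ converges in $L^1$, so the limit is $|Du|^\gamma Du$. This proves \eqref{est} with $\delta=2$.

Finally, let $u=x_1+r\phi(x/r)$ with a small nonzero $\phi\in C_c^\infty(B_1)$, and $f=|Du|^\gamma\Delta u$. As $r\to0$ the right side of \eqref{est} stays bounded, while the left side is at least $cr^{2/\delta-1}$. So no $\delta>2$ is admissible. \qed

\section{Construction of counterexamples}\label{sec6}

We treat the supersolution case ($n\ge2$) and the solution case ($n\ge3$) together. Put $q_A(x)=\frac12Ax\cdot x$. If $\emin(A)<0$, let
\[
\Psi_0(A)=\int_0^{1/|\emin(A)|}\big(\det(I+\tau A)-1\big)\frac{d\tau}\tau.
\]
For matrices with $m(A)>0$ we set $\mu(A)=|A|/m(A)$, with the following notation.
\[
\begin{array}{c|c|c}
&\text{supersolution case}&\text{solution case}\\ \hline
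m(A)&-\emin(A)&\min\{\emax(A),-\emin(A)\}\\
\Psi(A)&\Psi_0(A)&\max\{\Psi_0(A),\Psi_0(-A)\}\\
A\text{ is admissible}&\Pm(A)\le0&\Pm(A)\le0\le\Pp(A)\\
A\in\G&A\le-\frac12m(A)I&\mu(A)\le12n\\
(\sigma,\nu)&(0,1)&(\frac12,2)
\end{array}
\]

\begin{defn}
A pattern with base $A$ is a $C^1$ function $u$ on $\R^n$ with Lipschitz gradient, equal to $q_A$ outside $B_1$, together with disjoint balls, called cells, which fill $B_1$ up to a null set and on each of which $D^2u$ is constant. We write $X=D^2u$, and $r(x)$ for the radius of the cell containing $x$. The symbols $\Pb$ and $\E$ refer to normalized Lebesgue measure on $B_1$. The cost of the pattern is $\E\log(1/r)$.
\end{defn}

Since minors are null Lagrangians,
\begin{equation}\label{null}
\E X=A,\qquad\E\det(I+\tau X)=\det(I+\tau A).
\end{equation}
A pattern $u'$ with base $A'$ can be inserted into a cell $B_r(x_0)$ on which $X=A'$, by adding $r^2(u'-q_{A'})((x-x_0)/r)$. Radii multiply under insertion, so costs add. Repeated insertions yield a pattern if the Hessians stay bounded and the process stops almost everywhere.

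The following key lemma, which does not involve $K$, is proved in Section \ref{sec7}.

\begin{lem}\label{key}
Let $A\in\G$ and $\eta>0$. There is $C>0$ such that, for arbitrarily large $s$, some pattern with base $A$ satisfies $\inf m(X)>0$ and
\begin{align*}
\E\log m(X)&\ge(1-\eta)\log s,&\E\log(1/r)&\le(\sigma+\eta)\log s,\\
\E\Psi(X)&\le(\nu+\eta)\log s,&\E\mu(X)&\le C\log s.
\end{align*}
\end{lem}

To iterate these patterns, we must bring most cells back to $\G$. We show in Lemma \ref{repair} that the fraction lost in doing so is about $\varepsilon_K\Psi$.

\begin{lem}\label{quad}
Let $u\in C^3(\R^n)$ equal $q_A$ outside $B_1$, with $|D^3u|\le M$. Let $e>0$ be $M$-Lipschitz on $\overline B_1$. Then there is a pattern with base $A$ such that $|X-D^2u|\le e$, whose cost is at most $C(n)+\E\log^+(M/e)$.
\end{lem}

\begin{proof}
Take the maximal dyadic cubes $Q\subset B_1$ whose side satisfies $l\le c\min_Qe/M$. Then $l\ge c'\min\{e(x)/M,1-|x|\}$ for $x\in Q$. Using a cutoff in $Q$, replace $u$ by its second order Taylor polynomial on the concentric ball of radius $l/4$, and make this ball a cell. The Hessian changes by at most $C_0Ml$, and the bound on third derivatives becomes $C_0M$. Divide the rest of $Q$ into maximal dyadic cubes of side at most $l/(2C_0)$, and repeat. The changes in the Hessian sum to at most $2C_0Ml\le e$. Each generation turns a fixed fraction of the remaining set into cells, and increases the mean of $\log(1/l)$ on the rest by at most $C(n)$. The bound on the cost follows.
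\end{proof}

\begin{lem}\label{split}
Let $|\xi|=1$, $b_-\le d:=A\xi\cdot\xi\le b_+$ and $\epsilon>0$. There is a pattern with base $A$ in which $X$ is within $\epsilon$ of one of the two matrices $A+(b_\pm-d)\xi\otimes\xi$, whose cost is at most $C(n)\log^2(2+(d-b_-)/\epsilon)$.
\end{lem}

\begin{proof}
For small $\eta$, apply Lemma \ref{quad} to $\frac14k^{-2}\chi(x)\sin(kx\cdot\xi)$, where $\chi$ is a fixed cutoff, $k=C/\eta$ and $e=\eta/C$. This gives a pattern with base $0$ and cost at most $C\log(1/\eta)$, in which $z=X\xi\cdot\xi$ satisfies
\[
|X-z\,\xi\otimes\xi|\le\eta,\qquad|z|\le\tfrac12,\qquad\E z=0,\qquad\E z^2\ge c.
\]
Start from $q_A$, and let $d_j$ be the distance from $X\xi\cdot\xi$ to $\{b_-,b_+\}$ after $j$ steps. In each cell with $d_j>\epsilon/2$, add a rescaled copy of this pattern multiplied by $d_j$, with $\eta=c2^{-j}\epsilon/d_j$. The entry $X\xi\cdot\xi$ stays in $[b_-,b_+]$, and the other changes sum to at most $\epsilon/2$.

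In each such cell $d_{j+1}\le d_j(1\pm z)$ with a fixed sign, so the mean of $\sqrt{d_{j+1}}$ is at most $(1-c)\sqrt{d_j}$. Thus step $j+1$ is performed with probability at most $\min\{1,(1-c)^j(2d_0/\epsilon)^{1/2}\}$. Since $d_j\le2^jd_0$, it costs at most $C(j+\log(2+d_0/\epsilon))$. Summing over $j$ proves the lemma.
\end{proof}

\begin{lem}\label{repair}
Let $\eta>0$ be small, $\mu_0\ge1$ and $K\ge K_1(n,\eta,\mu_0)$. Let $m(A)=1$ and $\mu:=\mu(A)\le\mu_0$. Then there is a pattern with base $A$ in which $X$ is admissible, $m(X)\ge1/2$, $|X|\le C(n,\eta,K)$, and
\[
\Pb(X\notin\G)\le(1+C\eta)\,\varepsilon_K\big(\Psi(A)+C_\eta\log(2\mu)\big),\qquad\E\log(1/r)\le C_\eta\log^3(2\mu).
\]
Here $C=C(n)$ and $C_\eta=C(n,\eta)$.
\end{lem}

\begin{proof}
Changing sign if necessary in the solution case, we may assume $\emin(A)=-1$. In that case we may also assume $\emax(A)>6n$, since otherwise $q_A$ will do. Put $t_k=(1+\eta)^k$ and $a=(1-3\eta)K/(n-1)$.

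\textbf{Step 1.} We proceed in rounds $k=1,2,\dots$. In an active cell, take an orthonormal eigenbasis $\xi_1,\dots,\xi_n$ of its matrix, ordered by decreasing eigenvalue. Apply Lemma \ref{split} successively in the directions $\xi_2,\dots,\xi_{n-1},\xi_1,\xi_n$, with
\[
b_-=-t_k,\qquad b_+=at_k,\qquad\epsilon=\eta t_{k-1}/(2n).
\]
We say that a direction goes down or up according to the outcome. There are two exceptions.
\begin{enumerate}
\item[(a)] In the solution case, skip $\xi_1$ if $\xi_2,\dots,\xi_{n-1}$ all went down.
\item[(b)] If $\xi_1,\dots,\xi_{n-1}$ all went up, skip $\xi_n$. The cell is then called lost, and is not modified again.
\end{enumerate}
A cell that is not lost stops after round $k$ if $\emax(X)\le6nt_k$, and otherwise remains active.

After round $k$, the matrix is within $\eta t_{k-1}/2$ of a diagonal matrix whose entries, apart from a skipped one, are $-t_k$ or $at_k$. Unless the cell is lost, some direction went down. By induction,
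\[
\emax(X)\le(a+\eta/2)t_k,\qquad
\begin{cases}|\emin(X)+t_k|\le\eta t_k/2&\text{if the cell is not lost},\\ |\emin(X)+t_{k-1}|\le\eta t_{k-1}&\text{if it is lost}.\end{cases}
\]
These bounds make the splittings of the next round legitimate, and give $\Pm(X)\le0$ for large $K$. In the solution case, (a) ensures that $\emax$ drops by at most $\eta t_{k-1}/2$ in round $k$. So $\emax(X)\ge t_k$ and $\Pp(X)\ge0$. In both cases $m(X)\ge1/2$, and stopped cells have $X\in\G$.

\textbf{Step 2.} Consider a cell that is active after round $j$, and let $k$ be the first index with $t_k\ge2at_j$. After round $k$ its descendants satisfy $X+2t_kI\ge0$. By \eqref{null}, the mean of $\tr(X+2t_kI)$ over them is at most $3nt_k$. So at most half of the cell is still active. Hence, from any stage, the expected number of further rounds is at most $C_\eta\log K$. Each round costs at most $C_\eta\log^2K$.

As long as no direction has gone up, we have $|X|\le C\mu t_k$. Each splitting then costs at most $C_\eta\log^2(2\mu)$, and by \eqref{null} it goes up with probability at most $C\mu/a$. If none goes up, the cell stops within $C_\eta\log(2\mu)$ rounds. The complementary event has probability at most $C(n,\eta,\mu_0)/K$. So for large $K$ the expected number of rounds is at most $C_\eta\log(2\mu)$, and the cost is at most $C_\eta\log^3(2\mu)$. We end the process after a number of rounds, depending only on $n,\eta,K$, for which the active fraction is at most $\varepsilon_K$.

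\textbf{Step 3.} On a final cell produced in round $k$, put $t=t_{k+1}$. For $0<\tau<1$, apply \eqref{null} to the pattern obtained after the last round $k$ with $\tau t_{k+1}\le1$. There $I+\tau X\ge0$, so
\[
\det(I+\tau A)\ge\E\big[\det(I+\tau X)1_{\{\tau t\le1\}}\big]
\]
for the final pattern. If there is no such round, this is trivial. On $\{\tau t\le1\}$,
\[
\det(I+\tau X)\ge(1-\tau t)^n+(1-\tau t)(a'\tau t)^{n-1}1_{\mathrm{lost}},\qquad a'=(1-2\eta)a.
\]
Subtracting $1$ and integrating against $d\tau/\tau$, we find
\[
\Psi_0(A)\ge-\E\log t-n+\frac{(a')^{n-1}}{n(n-1)}\,\Pb(\mathrm{lost}).
\]
Since $n(n-1)(a')^{1-n}\le(1+C\eta)\varepsilon_K$ and $\E\log t\le C_\eta\log(2\mu)$, the lemma follows.
\end{proof}

\begin{cor}\label{blow}
Let $\eta'>0$ and $K\ge K_2(n,\eta')$. If $0\le\alpha\le1$ and $q(1-\alpha\sigma)\ge(\nu+\eta')\varepsilon_K$, then there are patterns $u_k$ with a common base in $\G$ and admissible Hessians such that
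\[
\int_{B_1}\big(|Du_k|^\alpha|D^2u_k|^{1-\alpha}\big)^q\,dx\longrightarrow\infty.
\]
\end{cor}

\begin{proof}
Fix a small $\eta$. For $A\in\G$ with $m(A)=1$, take a pattern from Lemma \ref{key}. The bound on $\E\mu(X)$ implies $\E\log^3(2\mu(X))=o(\log s)$. Fix $s$ large. After the addition of $q_{A'-A}$, the same pattern serves for all $A'$ near $A$, with arbitrarily small changes in the bounds. By compactness finitely many patterns suffice, so $\mu(X)$ is bounded by some $\mu_0(n,\eta)$.

Insert into each cell a multiple of the pattern of Lemma \ref{repair}. For large $K$ the result is admissible and satisfies
\begin{gather*}
\Pb(X\notin\G)\le(\nu+C\eta)\varepsilon_K\log s,\\
\E\big[1_{\{X\in\G\}}\log m(X)\big]\ge(1-2\eta)\log s,\qquad\E\log(1/r)\le(\sigma+2\eta)\log s.
\end{gather*}
Using $e^y\ge1+y$, we obtain
\[
\E\big[(r^\alpha m(X))^q1_{\{X\in\G\}}\big]\ge1+\big(q(1-\alpha\sigma-4\eta)-(\nu+C\eta)\varepsilon_K\big)\log s\ge\vartheta>1,
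\]
if $\eta$ is small in terms of $n$ and $\eta'$. Here $\vartheta$ does not depend on $A$. Starting from a fixed $A$, insert multiples of these patterns $k$ times into the cells with $X\in\G$. The expectation becomes at least $\vartheta^k$. Finally, $|Du|\ge c(n)r|X|$ on half of every cell.
\end{proof}

\section{Proof of Lemma \ref{key}}\label{sec7}

It suffices to prove the lemma with $C(n)\eta$ in place of $\eta$. Constants in this section do not depend on $s$. For small $\varsigma>0$, fix a smooth function $G$ with $G(0)=0$ such that $G'=0$ outside $(0,1)$, $G'=1$ on $[\varsigma,1-\varsigma]$, and $G'$ is monotone on the two remaining intervals. For a symmetric matrix $Y$ with a negative eigenvalue, put
\[
\Phi(Y)=\int_0^{1/|\emin(Y)|}\det(I+\tau Y)\,d\tau.
\]
This function is positive, continuous and homogeneous of degree $-1$.

We first estimate $\Psi_0$ in a layer $\{0<h<\varsigma\}$, where $h$ is smooth up to the boundary, with compact level surfaces and $Dh\ne0$. Let $\kappa$ be the restriction of $D^2h/|Dh|$ to $(Dh)^\perp$, and assume $\emin(\kappa)<0$ on the closed layer. Put
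\[
z=sG'(h),\qquad J_s=\frac{sG''(h)}{1+sG'(h)}|Dh|.
\]
Then $J_s$ increases with $s$. By the coarea formula,
\begin{equation}\label{coarea}
\int\Phi(\kappa)J_s\le\log(1+s)\sup_{0<c<\varsigma}\int_{\{h=c\}}\Phi(\kappa),\qquad\int J_s1_{\{z\le z_0\}}\le C\log(1+z_0).
\end{equation}

\begin{lem}\label{layer}
At a point of the layer, let $X=X_0+sG''(h)Dh\otimes Dh$, where $|X_0|\le C(1+z)$ and the restriction $Y$ of $X_0$ to $(Dh)^\perp$ has $\emin(Y)\le-c(1+z)$. Then
\[
\Psi_0(X)\le C(1+J_s),\qquad|X|\le C(1+z)(1+J_s).
\]
If moreover $|X_0-zD^2h|\le C+\eta_1z$, with $\eta_1$ small enough in terms of $\eta$ and $h$, then for some constant $z_0$,
\[
\Psi_0(X)\le C+(1+\eta)\Phi(\kappa)J_s+CJ_s1_{\{z\le z_0\}}.
\]
\end{lem}

\begin{proof}
We have $\det(I+\tau X)=\det(I+\tau X_0)+\tau sG''(h)|Dh|^2\det(I+\tau Y)$ and $\emin(X)\le\emin(Y)$. Hence
\[
\Psi_0(X)\le C+J_s\,\Phi\Big(\frac{Y}{(1+z)|Dh|}\Big).
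\]
The argument of $\Phi$ stays in a compact subset of its domain. Under the additional assumption, it is close to $\kappa$ when $z$ is large.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key} in the supersolution case]
Take $h=(1-|x|^2)/2$ and $u=q_A+sG(h)$, with $\varsigma=\eta$ small. Then $D^2u=A-zI+sG''(h)x\otimes x$, so $m(D^2u)$ is comparable to $1+z$, and $|D^3u|\le Cs$. Apply Lemma \ref{quad} with $e$ a small multiple of $m(D^2u)$. Since $z=s$ outside a fraction $C(n)\eta$ of $B_1$, the first two bounds follow. On $\partial B_\rho$ we have $\Phi(\kappa)=\rho/n$, whose integral is $|B_\rho|\le|B_1|$. So Lemma \ref{layer} and \eqref{coarea} give the last two bounds.
\end{proof}

For solutions we need two layers, a convex one and a concave one. We build them on $\T^3=\R^3/\mathbb Z^3$. Let $l_-=\{x_1=x_2=1/2\}$ and $l_+=\{x_2=x_3=0\}$.

\begin{lem}\label{sets}
There are disjoint compact sets $L_\pm\subset\T^3$ with smooth boundaries, each connected and with connected complement, such that $l_\pm\subset\operatorname{int}L_\pm$ and $|L_\pm|<\eta$. Moreover, the derivative $\kappa$ of the outer unit normal satisfies
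\[
\emin(\kappa)<0\quad\text{on }\partial L_\pm,\qquad\int_{\partial L_\pm}\Phi(\kappa)\le1.
\]
\end{lem}

\begin{proof}
The closed balls of radius $0.7<1/\sqrt2$ centered at $\mathbb Z^3$ miss $l_-$, and no three of them have a common point. Add finitely many small disjoint balls in the remaining part of $\T^3\setminus l_-$, so that the total measure exceeds $1-\eta$. Join the components by thin chains of balls which avoid $l_-$ and in which only consecutive members meet. We get a periodic family $B_{R_i}(c_i)$ with no triple intersections, whose union is connected in $\T^3$. This union contains a compact connected set $C_0\supset\overline B_{2/3}$ with $|C_0|>1-\eta$.

Let $p_i=R_i^2-|x-c_i|^2$ and $\varphi=\sum_iF(p_i)$, where $F\ge0$ is smooth and convex and vanishes exactly on $(-\infty,0]$. Take a regular value $c\in(0,\min_{C_0}\varphi)$. Let $O$ be the component of $\{\varphi>c\}\subset\T^3$ containing $C_0$, and let $L_-$ be the component of $\T^3\setminus O$ containing $l_-$. The complement of $L_-$ is connected, since the other components of $\T^3\setminus O$ adjoin $O$.

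Let $L_+$ be the image of $L_-$ under $x\mapsto(x_3,x_2,x_1)+(\frac12,\frac12,\frac12)$. Every point of $\T^3$ is within $\sqrt{3/8}<2/3$ of $0$ or of $(\frac12,\frac12,\frac12)$. So $L_-$ and $L_+$ are disjoint.

Lift $L_-$ to $\R^3$, fix $x\in\partial L_-$, and put $b=\sum_iF'(p_i(x))>0$. Then
\[
D^2\varphi(x)=-2bI+\sum_iF''(p_i)Dp_i\otimes Dp_i.
\]
At most two indices have $p_i(x)>0$, and a unit vector orthogonal to the corresponding $Dp_i$ is tangent to $\partial L_-$. Hence $\emin(\kappa)=-1/R_x$, where $R_x=|D\varphi(x)|/(2b)$. By the convexity of $F$,
\[
\varphi(y)\ge c+D\varphi(x)\cdot(y-x)-b|y-x|^2\qquad\text{for all }y.
\]
So the exterior tangent ball of radius $R_x$ lies in $\{\varphi>c\}$, and therefore misses $L_-$. If $\mathbf n$ is the outer normal and $0<\tau<R_x$, then $x$ is the unique point of $L_-$ nearest to $x+\tau\mathbf n$. Thus $(x,\tau)\mapsto x+\tau\mathbf n$ is injective into $\T^3$. Its Jacobian is $\det(I+\tau\kappa)$, and the area formula gives the last assertion.
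\end{proof}

The next lemma removes zeros of the Hessian.

\begin{lem}\label{generic}
Let $b(x,\theta)$ be smooth and positive definite on $\T^3\times[0,1]$. Let $Y$ be a smooth symmetric matrix field on a relatively open subset, with $\tr(bY)=0$. Suppose that $Z=\{Y=0\}$ is compact and contains no slice $\T^3\times\{\theta\}$. Then there are smooth functions $\phi$, arbitrarily small and supported in any given neighborhood of $Z$, such that $Y+D_x^2\phi$ is everywhere indefinite.
\end{lem}

\begin{proof}
Let $(x,\theta)\in Z$. Choose a small ball $B$ and a neighborhood $J$ of $\theta$ such that $\overline B\times J$ misses $Z$. Local solutions of $\tr(b(\cdot,\theta)D^2\phi)=0$ have arbitrary Hessians in $b(x,\theta)^\perp$ at $x$. By the Lax--Malgrange theorem \cite{Lax,Mal}, solutions in a small ball about $x$ can be approximated locally by solutions in a neighborhood of $\T^3\setminus B$. So the Hessians at $x$ of the latter span $b(x,\theta)^\perp$. Continue these solutions to $J$ by solving the Dirichlet problem in $\T^3\setminus B$, and cut them off in $\theta$.

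By compactness we obtain solutions $\phi_1,\dots,\phi_k$ near $Z$ whose Hessians span the bundle $b^\perp$. This bundle has rank $5$ over a base of dimension $4$. By Sard's theorem, $Y+\sum c_jD_x^2\phi_j$ has no zero in a fixed neighborhood of $Z$ for almost every $c\in\R^k$. A nonzero element of $b^\perp$ is indefinite. It remains to cut off $\sum c_j\phi_j$ within this neighborhood and take $c$ small.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key} in the solution case]
Choose coordinates in which $A$ is diagonal with $A_{11}>0>A_{33}$, and let $A'$ be its upper left $3\times3$ block. Fix a constant matrix $b_0>0$ with $\tr(b_0A')=0$, and put $\mathcal L=\tr(b_0D^2\,\cdot\,)$. We shall use the fact that $\tr(b_0Y)\ge0$ and $\emin(Y)\le-t<0$ imply $m(Y)\ge ct$.

\textbf{Step 1.} Let $D_\pm\subset\operatorname{int}L_\pm$ be thin closed round tubes about $l_\pm$. For small $\iota>0$, let $h\in C(\T^3)$ satisfy
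\[
h=-\iota\ \text{ on }D_-,\qquad h=0\ \text{ on }\partial L_-,\qquad h=1\ \text{ on }\partial L_+,\qquad h=1+\iota\ \text{ on }D_+,
\]
and $\mathcal Lh=0$ in the three regions in between. By the connectedness in Lemma \ref{sets}, $h$ is nonconstant on every component of these regions. By Hopf's lemma its gradient does not vanish on their boundaries. If $\iota$ is small, $\mathcal Lh$ is a positive measure on $\partial D_-\cup\partial L_-$ and a negative measure on $\partial L_+\cup\partial D_+$.

On these surfaces, the tangential part of $D^2h$, taken from within one of the three regions, is $\pm|Dh|$ times the second fundamental form, and so is nonzero. Apply Lemma \ref{generic}, with data independent of $\theta$, to perturb $h$ slightly away from the surfaces. We may then assume $m(D^2h)\ge c$ in the three regions.

\textbf{Step 2.} Let $\rho=\beta h_\epsilon$, where $h_\epsilon$ is the mollification of $h$ at scale $\epsilon$. We claim that, if $\beta$ is large and then $\epsilon$ and $\varsigma$ are small,
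\begin{equation}\label{indef}
m\big(A'+D^2\rho+sD^2(G(h))\big)\ge c\,(1+sG'(h))\qquad\text{on }\T^3,\text{ for all }s\ge0.
\end{equation}
Note that $G(h)$ is smooth, and constant on $L_-$ and on $L_+$.

In a fixed thin two-sided collar of $\partial L_-$, let $\xi\perp Dh$ be a direction of least curvature of the level surface. Then $D^2h\,\xi\cdot\xi\le-c$. The same holds for $h_\epsilon$ with a smaller $c$. Indeed, the tangential Hessians on both sides of $\partial L_-$ are positive multiples of $\kappa$, and the singular part of $D^2h$, a multiple of $\mathbf n\otimes\mathbf n$, contributes only $O(\epsilon)$. For large $\beta$, the matrix in \eqref{indef} is therefore at most $-c(1+sG'(h))$ in the direction $\xi$. Its product with $b_0$ has nonnegative trace, so \eqref{indef} holds in the collar.

Within distance $\epsilon$ of $D_-$ we have $\mathcal L\rho\ge0$. Also $\partial_{33}\rho=O(\beta\epsilon)$ there, because $\partial_{33}h$ has no singular part on $\partial D_-$ and vanishes on that surface from both sides. Since $A_{33}<0$, \eqref{indef} holds here too. The surfaces $\partial L_+$ and $\partial D_+$ are treated symmetrically, using $A_{11}>0$. Everywhere else $G''(h)=0$ and $D^2h_\epsilon=D^2h+O(\epsilon)$, so \eqref{indef} follows from $m(D^2h)\ge c$.

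We also take $\varsigma$ so small that the layers $\{0<h<\varsigma\}$ and $\{0<1-h<\varsigma\}$ have measure at most $\eta$, and that the supremum in \eqref{coarea} is at most $1+\eta$ for each of them.

\textbf{Step 3.} To cut off $\rho$, we join it to $0$ by a smooth path $\rho_\theta$, $0\le\theta\le1$, along which $A'+D^2\rho_\theta$ is indefinite. Normalize $\rho$ to have mean zero. A partition of unity gives a smooth $b_1>0$ with $\tr(b_1(A'+D^2\rho))=0$. After multiplying $b_1$ by the positive periodic solution of the adjoint equation, we have $\partial_{ij}(b_1)_{ij}=0$, and hence $\int\tr(b_1A')=0$. Both identities hold for $b_\theta=(1-\theta)b_0+\theta b_1$. By the Fredholm alternative,
\[
\tr\big(b_\theta(A'+D^2\rho_\theta)\big)=0
\]
has a unique periodic solution of mean zero. It is smooth in $\theta$, with $\rho_0=0$ and $\rho_1=\rho$. The field $A'+D^2\rho_\theta$ has mean $A'\ne0$ on each slice, and has no zeros for $\theta=0,1$. Lemma \ref{generic} gives the required path.

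\textbf{Step 4.} Regard functions on $\T^3$ as periodic functions on $\R^n$. This adds zero eigenvalues to $\kappa$ and does not change $\Phi(\kappa)$. Let $\chi_1,\chi\in C_c^\infty(B_1;[0,1])$, with $\chi=1$ in $B_{1-d}$ and $\chi_1=1$ near $\operatorname{supp}\chi$. Set
\[
u(x)=q_A(x)+N^{-2}\rho_{\chi_1(x)}(Nx)+\epsilon_1\chi(x)^2G(h(Nx)),\qquad s=\epsilon_1N^2.
\]
We choose $d$ small, then $\epsilon_1$ small, and let $N\to\infty$. With $z=s\chi^2G'(h)$, and periodic functions evaluated at $Nx$,
\[
D^2u=A+D^2\rho_{\chi_1}+s\chi^2D^2(G(h))+O\big((N^{-1}+\sqrt{\epsilon_1})(1+z)\big).
\]
The error vanishes in $B_{1-d}$. By \eqref{indef} and Step 3, $m(D^2u)$ is comparable to $1+z$, with constants independent of $d$. Also $|D^3u|\le Cs^{3/2}$. Apply Lemma \ref{quad} with $e$ a small multiple of $m(D^2u)$.

Since $z=s$ outside a fraction $C(n)\eta$ of $B_1$, we get
\[
\E\log m(X)\ge(1-C(n)\eta)\log s-C,\qquad\E\log(1/r)\le C+\tfrac32\log s-\E\log m(X).
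\]
These give the first two bounds. Outside the layers, $\mu(X)$ and $\Psi(X)$ are bounded. In the layer $\{0<h<\varsigma\}$ we have $X\ge-Cm(X)I$, so $\Psi_0(-X)\le C$. By Step 2, Lemma \ref{layer} applies there, with $s\chi^2$ in place of $s$. In the other layer the same is true for $-X$ and $1-h$.

We use the second part of that lemma in $B_{1-d}$ and the first part elsewhere, and sum \eqref{coarea} over periods. For large $N$ this gives
\[
\E\Psi(X)\le\big(2+C(n)\eta+C_1d\big)\log s+C,\qquad\E\mu(X)\le C\log s,
\]
where $C_1$ is independent of $d$. Taking $d\le\eta/C_1$ completes the proof.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{main2}}\label{sec8}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Fix $\eta\in(0,1)$. By Lemma \ref{kernel}(c), $\epsilon=(2-\eta)\varepsilon_K$ satisfies the assumptions of Theorem \ref{thmsol} when $K$ is large in terms of $n$ and $\eta$. Thus $\dsol\ge(4-2\eta)\varepsilon_K/(2+\gamma)$.

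Conversely, let $\delta=(4+2\eta)\varepsilon_K/(2+\gamma)$. Apply Corollary \ref{blow} in the solution case, with $\alpha=\gamma/(1+\gamma)$ and $q=(1+\gamma)\delta$. The functions $u_k$ satisfy \eqref{sol} in $B_2$ with $f=0$. They are uniformly bounded by the maximum principle, while
\begin{equation}\label{diverge}
\int_{B_1}\big(|Du_k|^\gamma|D^2u_k|\big)^\delta\,dx\longrightarrow\infty.
\end{equation}
Since $|D(|Du|^\gamma Du)|\ge|Du|^\gamma|D^2u|$, the functions $u_k(2\,\cdot)$ violate \eqref{est}. The threshold for $K$ again depends only on $n$ and $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The lower bounds and the endpoint estimate follow from Theorem \ref{thmsup} and Lemmas \ref{kernel}(c) and \ref{radial}.

For the upper bounds, suppose that $u_k\in C^{1,1}(B_2)$ satisfy $\Pm(D^2u_k)\le0$ and \eqref{diverge}, and agree with a fixed smooth function outside $B_1$. They need not be uniformly bounded. Multiply $u_k$ by a fixed cutoff supported in $B_2$ and equal to $1$ in $B_{3/2}$, and let $v_k$ be the $4\mathbb Z^n$-periodic extension. For every $r>0$, the function
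\[
r^{\frac{2+\gamma}{1+\gamma}}\,v_k(x/r)
\]
satisfies \eqref{sup} with a constant $f$ independent of $k$ and $r$. For small $r$ it is bounded by $1$, and the integral of $(|Du|^\gamma|D^2u|)^\delta$ over $B_{1/2}$ is at least $c(n)$ times the integral in \eqref{diverge}. So \eqref{est} fails for this $\delta$.

For $\delta=(1+\eta)\varepsilon_K/(1+\gamma)$ and $K\ge K_2(n,\eta)$, such functions $u_k$ are given by Corollary \ref{blow} in the supersolution case. For $\delta=\delta_0$ and any $K$, we use the radial profile of \cite{ASS,NT1}:
\[
u_k'(\rho)=-\rho\max\{\rho,1/k\}^{-1-(n-1)K},\qquad u_k(1)=0.
\]
Then $\Pm(D^2u_k)\le0$, and the integral in \eqref{diverge} is at least $c\log k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{grad}]
A solution of the homogeneous inequalities satisfies \eqref{sol} with $f=0$ for every $\gamma$. So every $q<(1+\gamma)\dsol$ is admissible, and we let $\gamma\to\infty$ in Theorem \ref{main}(ii). The upper bound is Corollary \ref{blow} with $\alpha=1$.
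\end{proof}

\end{document}
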